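# Stability for the electrostatic inverse boundary value problem with unknown and arbitrarily degenerate polyhedral partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the determination of a conductivity in $\Omega\subset\mathbb R^n$, $n\ge2$, from the local Dirichlet-to-Neumann map. The conductivity is only known to be uniformly elliptic and piecewise polynomial on some polyhedral partition of bounded complexity. The partition is unknown, and no lower bound is imposed on sizes, thicknesses, angles or jumps. We prove an $L^1$ stability estimate with modulus $\exp(-|\log\varepsilon|^\theta)$, which is smaller than every negative power of $|\log\varepsilon|$. Lipschitz stability is false in this class. For a known partition we obtain a Lipschitz constant which is quasi-polynomial in the inverse size of the smallest cell.

## 1. Introduction

The electric potential in a body $\Omega\subset\mathbb R^n$ with scalar conductivity $\gamma$ satisfies
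$$\operatorname{div}(\gamma\nabla u)=0\quad\text{in }\Omega,\qquad \lambda^{-1}\le\gamma\le\lambda. \tag{1.1}$$
Calderón's problem is to recover $\gamma$ from the Dirichlet-to-Neumann map, which we take to be known on a portion $\Sigma$ of $\partial\Omega$. This is the model of electrical impedance tomography and of direct current prospecting.

For $n\ge3$, uniqueness holds for piecewise analytic conductivities [KV], for smooth ones with local data [O1], and for bounded $W^{1,2}$ ones with full data [CJLT]. It fails for bounded measurable conductivities in dimension three [O2]. Under smoothness bounds the stability is logarithmic [A], and this cannot be improved [Ma].

Alessandrini and Vessella [AV] showed that the stability becomes Lipschitz when $\gamma$ is piecewise constant on a known partition. The constant must grow exponentially in a power of the number of pieces [R]. Alessandrini, de Hoop, Gaburro and Sincich [AHGS] treated piecewise linear conductivities on a known partition and asked whether the partition can be recovered as well.

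Lipschitz estimates with an unknown interface are available for a polygonal or polyhedral inclusion [BF, ABFV, D] and, for the Helmholtz equation, for tetrahedral partitions [BHFV]. These results assume quantitative nondegeneracy of the geometry and of the jumps. Cârstea [C] derived Hölder stability from uniqueness for finite dimensional families on which the forward map is analytic. This analyticity is not available when cells collapse. Identifiability of piecewise polynomial conductivities from one measurement is studied in [S].

Nondegeneracy is a serious restriction. Geological beds are thin and pinch out, and a movable mesh with more cells than it needs will develop slivers. We remove this restriction. If $\gamma_1,\gamma_2$ are piecewise polynomial on two unrelated partitions, each cut out by at most $N$ hyperplanes, we prove that
$$\|\gamma_1-\gamma_2\|_{L^1}\le C\exp(-|\log\varepsilon|^\theta),\qquad \varepsilon=\|\Lambda_1-\Lambda_2\|_*,$$
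with $C$ and $\theta$ independent of the partitions. The estimate holds away from the inaccessible boundary, and in all of $\Omega$ for full data. The constants come from a compactness argument and are not explicit. We do not know whether a Hölder estimate holds.

As in [AV, AHGS], we propagate the smallness of a kernel built from two Green's operators. Reaching a feature of size $\rho$ by a chain of balls costs a power of $\rho$ in the Hölder exponent, which leads only to a logarithmic estimate. We reduce this cost to a power of $|\log\rho|$ by three arguments.

1. We prove a Carleman estimate which is uniform over all polyhedral geometries. Estimates across one interface are in [LL, DFLVW]. Our treatment of junctions adapts the induction of Froese and Herbst [FH] for many-body operators.
2. We straighten the partition along the directions in which it is elongated, by an elementary form of Lipschitz triviality [Mo]. The coefficients become analytic in those directions, and the problem loses one dimension.
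3. When only a stack of layers remains, we continue its response analytically in the tangential frequency. Between two consecutive thickness scales the response is nearly holomorphic in a full annulus, so Hadamard's three circles theorem applies.

Section 2 states the results. Section 3 derives them from four propositions, which are proved in Section 4.

## 2. Main result

### 2.1. Notation and definitions

An *arrangement* is a finite family of affine hyperplanes. Its *strata* are the nonempty sets obtained by prescribing the sign ($+$, $0$ or $-$) of each defining affine function. Its *cells* are the open strata.

**Definition 2.1.** A function on a set $U$ belongs to $\mathcal P(N,d)$ if there is an arrangement of at most $N$ hyperplanes such that the function is a polynomial of degree at most $d$ on the intersection of $U$ with each cell.

This covers piecewise polynomials on arbitrary simplicial meshes or Voronoi diagrams with a bounded number of elements, and ReLU networks of bounded size.

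Let $H^{1/2}_{co}(\Sigma)$ be the space of functions in $H^{1/2}(\partial\Omega)$ supported in $\Sigma$. The local Dirichlet-to-Neumann map is defined on it by
$$\langle\Lambda_\gamma f,f'\rangle=\int_\Omega\gamma\nabla u_f\cdot\nabla u_{f'},$$
where $u_f$ solves (1.1) with trace $f$. We write $\Lambda_j=\Lambda_{\gamma_j}$, and $\|\cdot\|_*$ for the norm of bilinear forms on $H^{1/2}_{co}(\Sigma)$.

### 2.2. Assumptions

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded polyhedral Lipschitz domain. Let $\Sigma\subset\partial\Omega$ be open and nonempty, and let $K\subset\Omega\cup\Sigma$ be compact. If $\Sigma=\partial\Omega$, one may take $K=\overline\Omega$. We assume only that
$$\gamma_1,\gamma_2\in\mathcal P(N,d),\qquad \lambda^{-1}\le\gamma_1,\gamma_2\le\lambda\quad\text{in }\Omega. \tag{2.1}$$
The *a-priori data* are $\Omega,\Sigma,K,N,d,\lambda$. In the following three theorems, $C>0$ and $\theta\in(0,1)$ depend only on these data.

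**Theorem 2.2 (Unknown partitions).** *If (2.1) holds and $\|\Lambda_1-\Lambda_2\|_*\le\varepsilon$ with $0<\varepsilon<1$, then*
$$\|\gamma_1-\gamma_2\|_{L^1(K)}\le C\exp(-|\log\varepsilon|^\theta).$$

**Theorem 2.3 (Known partitions).** *Assume (2.1). Suppose that $\gamma_1-\gamma_2$ is a polynomial of degree at most $d$ on each member of a finite partition of $\Omega$, and that each member contains a ball of radius $r\le1/2$ lying in $K$. Then*
$$\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le\exp\big(C|\log r|^{1/\theta}\big)\,\|\Lambda_1-\Lambda_2\|_*.$$

Both follow from a linear statement, which also covers the linearized inverse problem. Put
$$B_g(f_1,f_2)=\int_\Omega g\,\nabla u_1\cdot\nabla u_2,$$
where $u_j$ is the solution for $\gamma_j$ with trace $f_j$.

**Theorem 2.4.** *Assume (2.1), and let $g\in\mathcal P(N,d)$ with $|g|\le1$. If $\|B_g\|_*\le\varepsilon$ with $0<\varepsilon<1$, then $\|g\|_{L^1(K)}\le C\exp(-|\log\varepsilon|^\theta)$.*

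Indeed, Alessandrini's identity reads $\Lambda_1-\Lambda_2=B_{\gamma_1-\gamma_2}$. For Theorem 2.2 take $g=(\gamma_1-\gamma_2)/\lambda$. For Theorem 2.3 take $g=(\gamma_1-\gamma_2)/\|\gamma_1-\gamma_2\|_\infty$. Comparing the norms of a polynomial on a ball of radius $r$ and on $\Omega$ gives $\|g\|_{L^1(K)}\ge cr^{n+d}$, and hence a lower bound for $\|B_g\|_*$.

**Remark 2.5.** Theorem 2.2 cannot hold with a Lipschitz modulus. Let $\gamma_1=1$. Let $\gamma_2$ equal $1+\rho$ and $1-\rho$ on two adjacent cubes of side $\rho$ at an interior point of $K$, and $1$ elsewhere. The $L^1$ distance is $2\rho^{n+1}$. The perturbation has mean zero, so the linear part of $\Lambda_1-\Lambda_2$ is $O(\rho^{n+2})$. The remainder is $O(\|\gamma_1-\gamma_2\|_{L^2}^2)=O(\rho^{n+2})$ as well.

## 3. Proof of the main result

### 3.1. Green's operators and orders of magnitude

Suppose that Theorem 2.4 is false. Then there is a sequence of data, indexed by $\nu$, with
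$$\|g\|_{L^1(K)}\ge\nu e^{-L},\qquad\|B_g\|_*\le\exp(-L^\nu),\qquad L=L_\nu=|\log\varepsilon_\nu|^{1/\nu}.$$
Necessarily $L\to\infty$. We omit the index $\nu$ and pass to subsequences when needed. The constants $C,c$ and the word "bounded" refer to bounds independent of $\nu$. A quantity is called

- *moderate* if it is $O(L^k)$ for some $k$, and *infinitesimal* if it is $O(L^{-k})$ for every $k$;
- *tame* if it is $O(\exp L^k)$ for some $k$, and *negligible* if it is $O(\exp(-L^k))$ for every $k$.

Thus $\|B_g\|_*$ is negligible. A negligible quantity remains so when multiplied by a tame one or raised to a power $L^{-k}$.

We may assume that $K$ meets $\Sigma$. Let $\Omega_0$ be the union of $\Omega$ and a small neighborhood of $K\cap\partial\Omega$ whose closure meets $\partial\Omega$ only in $\Sigma$. Set $\gamma_j=1$ and $g=0$ outside $\Omega$, and fix a closed ball $O\subset\Omega_0\setminus\overline\Omega$. Let $G_j:H^{-1}(\Omega_0)\to H^1_0(\Omega_0)$ be the inverse of $-\operatorname{div}\gamma_j\nabla$, and define
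$$S(F_1,F_2)=\int_{\Omega_0}g\,\nabla G_1F_1\cdot\nabla G_2F_2.$$
This form is negligible on sources supported in $O$ with tame $H^{-1}$ norm.

Fix a connected finite union $K_1\subset\Omega_0$ of closed cubes containing $K\cup O$, and another finite union $\Omega_1\subset\Omega_0$ containing a neighborhood of $K_1$. Let $\mathcal H$ consist of the hyperplanes for $\gamma_1,\gamma_2,g$ and those containing the faces of $\Omega$ and $\Omega_1$.

On each cell in $\Omega_1$, the $L^1$ norm of $g$ is either negligible or has tame inverse. We replace $g$ by zero on the cells of the first kind. By Meyers' estimate [Me], this changes $S$ negligibly on sources in $O$. The closures of the remaining cells in $\Omega_1$ are called *bodies*, and their union is $X$. Then $X$ meets $K$, the inradius of every body has tame inverse, and $g=0$ in $\Omega_1\setminus X$.

The two *responses* to a source $F$ are
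$$w^1=-G_1\operatorname{div}(g\nabla G_2F),\qquad w^2=-G_2\operatorname{div}(g\nabla G_1F).$$
They represent $S(\cdot,F)$ and $S(F,\cdot)$, and $\operatorname{div}(\gamma_j\nabla w^j)=0$ in the interior of $\Omega_1\setminus X$.

### 3.2. Quantitative unique continuation

Unlabelled norms are $L^2$ norms, and $\zeta^2=\zeta\cdot\zeta$ for $\zeta\in\mathbb C^m$. A real function $\psi$ is *pseudoconvex for $E_0\in\mathbb C$* at a point if, at that point,
$$\psi''(\eta,\eta)+\psi''(\nabla\psi,\nabla\psi)>0\quad\text{whenever }\eta\in\mathbb R^m,\ (\eta+i\nabla\psi)^2=E_0.$$
Let $\varrho(t)=t-\sqrt{1+t}$. This function is convex on $[0,\infty)$, with slope in $[1/2,1)$.

**Proposition 3.1 (Uniform Carleman estimate).** *Let $D$ be a compact subset of a bounded open set $U\subset\mathbb R^m$. Let $\psi$ be smooth near $D$ and pseudoconvex for $E_0$ on $D$. Fix $N,d,\lambda$. There is $a_0>0$ such that, for each $a\in(0,a_0]$, the following holds with some constant $C$.*

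*Let $\gamma\in\mathcal P(N,d)$ on $U$ satisfy $\lambda^{-1}\le\gamma\le\lambda$, with hyperplanes $H_1,\dots,H_q$ meeting $U$, $1\le q\le N$. Let $\tau\ge C$ and $|E-\tau^2E_0|\le a_0\tau^2$, and put*
$$\Psi=\tau\psi+a\sum_i\varrho(\tau d_i),\qquad d_i=\operatorname{dist}(\cdot,H_i).$$
*If $v\in H^1$ and $f,f_0\in L^2$ are supported in $D$ and $\operatorname{div}(\gamma\nabla v)+E\gamma v=\operatorname{div}f+f_0$, then*
$$\|e^\Psi v\|+\|e^\Psi\nabla v\|\le\tau^C\big(\|e^\Psi f\|+\|e^\Psi f_0\|\big). \tag{3.1}$$

For small $a$, the oscillation of $\Psi-\tau\psi$ is an arbitrarily small multiple of $\tau$. A radial weight with $\psi_r\ne0$ and $\psi_{rr}+\psi_r/r>0$ is pseudoconvex for $E_0=0$. We record two consequences.

*Three balls.* The weight $1/|x|$ and the usual cutoff argument give, for solutions of (1.1),
$$\|w\|_{L^2(B_{2r})}\le C\|w\|_{L^2(B_r)}^{\vartheta}\|w\|_{L^2(B_{4r})}^{1-\vartheta}. \tag{3.2}$$
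Since our class is invariant under dilations, $C$ and $\vartheta>0$ depend only on $m,N,d,\lambda$.

*Descent through annuli.* Let $\operatorname{div}(\gamma\nabla w)+E\gamma w=0$, and let $\mathcal N(r)=\|\nabla w\|+\|w/|x|\|$, with norms taken over $r/2<|x|<r$. For $M\ge16$, use $\psi=(|x|^\alpha-1)/\alpha$ with $\alpha=1/\log M$ on $1/2\le|x|\le2M$. After rescaling, (3.1) gives
$$\mathcal N(4r)\le\tau^C\big(e^{-\tau/2}\mathcal N(r)+e^{3\tau\log M}\mathcal N(2Mr)\big)\quad\text{for }\tau\ge C(1+|E|^{1/2}r).$$
If $\mathcal N(r)\le1$ and $\mathcal N(2Mr)\le e^{-P}$, the choice $\tau=P/(4\log M)$ yields $\mathcal N(4r)\le e^{-P/(10\log M)}$. Given $\beta\in(0,1)$, fix $M$ with $10\log M\le(M/2)^\beta$. Iteration gives
$$\mathcal N(R)\le e^{-P}\quad\Longrightarrow\quad\mathcal N(r)\le\exp\big(-P(r/R)^\beta\big). \tag{3.3}$$
Here $R/r$ is a power of $M/2$. We need $\mathcal N\le1$ on $[r/4,R]$ and $P(t/R)^\beta\ge C(1+|E|^{1/2}t)$ for $r\le t\le R$.

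The loss in (3.1) is polynomial and $\tau\le P$. Hence errors in the equation of relative size $P^{-C-1}$ can be absorbed in this derivation.

### 3.3. Charts and windows

We use coordinates $(z,y)\in Z\times Y$, where $Z=\prod_{i=1}^{n-m}(-s_i,s_i)$ and $Y=B_s(0)\subset\mathbb R^m$. A function on $Z\times Y$ is *slow* if, for some $k$,
$$\|(s_i\partial_{z_i})^lf\|\le\exp(L^k)(L+l)^{kl}\qquad\text{for all }i\text{ and all }l\ge0.$$
When $m=n$, this means that $\|f\|$ is tame.

Multiplication by a fixed Gevrey cutoff in the variables $z_i/s_i$ preserves slowness. Assume that the $1/s_i$ are tame, and let $Z'$ be a fixed smaller multiple of $Z$. Cutting off and using Plancherel's and Sobolev's theorems gives, with a new $k$,
$$\Big\|\sup_{z\in Z'}\Big|\prod_i(s_i\partial_{z_i})^{\alpha_i}f\Big|\Big\|_{L^2(Y)}\le\exp(L^k)(L+|\alpha|)^{k|\alpha|}. \tag{3.4}$$
If $f$ is also negligible in $L^2(Z\times B)$, then the norms in (3.4) over $B$ are negligible, uniformly for $|\alpha|\le L^j$ with any fixed $j$. This follows from $\|\partial^\alpha f\|^2\le\|f\|\,\|\partial^{2\alpha}f\|$ for the cut-off function.

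**Definition 3.2.** A *chart of dimension $m$* is a map $\Phi:Z\times Y\to\Omega_1$ with bounded bi-Lipschitz constant, where $1/s$ is tame and $s\le Cs_i$, together with an arrangement $\mathcal A$ of boundedly many hyperplanes in $\mathbb R^m$. We require the following.

1. The map $\Phi(0,\cdot)$ is the restriction of an isometric embedding $\iota:\mathbb R^m\to\mathbb R^n$, and $\iota^{-1}(H)\in\mathcal A$ for all $H\in\mathcal H$.
2. For each stratum $P$ of $\mathcal A$, the map $\Phi$ is polynomial of bounded degree on $Z\times(P\cap Y)$ and sends this set into one stratum of $\mathcal H$.
3. For each body $Q$, the polytope $\iota^{-1}(Q)$ is empty or its inradius has tame inverse. The nonempty ones are the *bodies of the chart*, and $X_m$ is their union.
4. If $w$ is a response to a slow source, then $w\circ\Phi$ and its gradient are slow.

A *slow source* is a functional $u\mapsto\int f\cdot\nabla(u\circ\Phi)+f_0\,u\circ\Phi$, with $f,f_0$ slow and compactly supported in $Z\times Y$.

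We identify functions with their pullbacks. In a chart the conductivities become
$$A_j=\gamma_j\mathsf M,\qquad \mathsf M=|\det D\Phi|\,D\Phi^{-1}D\Phi^{-T}.$$
For fixed $y$, the functions $\gamma_j$, $g$ and $D\Phi$ are bounded polynomials of bounded degree in $z$. Consequently:

$(*)$ *The matrices $A_j$ and $g\mathsf M$ have bounded holomorphic extensions to a fixed complex neighborhood of $Z$ in the variables $z_i/s_i$. Moreover, $\partial_z\Phi$ has Lipschitz constant at most $C/s$.*

A ball $B\Subset Y\setminus X_m$ is a *window* if $S(F,F')$ is negligible for all slow sources supported in $Z\times B$. Below, $Z$ is shrunk by a fixed factor a bounded number of times without change of notation.

**Lemma 3.3.** *Let $B$ be a window and let $B'\Subset Y\setminus X_m$ be a ball.*

*(a) Suppose that every response to a slow source which is negligible in $L^2(Z\times B)$ is negligible in $H^1(Z\times B')$. Then $B'$ is a window.*

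*(b) The hypothesis of (a) holds if $B$ and $B'$ lie in a ball $B''\subset Y\setminus X_m$ of radius $r$, where $1/r$ is tame and both the radius of $B$ and $\operatorname{dist}(B',\partial B'')$ are at least $rL^{-k}$.*

*Proof.* (a) Suppose that a slow response $w$ pairs negligibly with all slow sources in $Z\times B$. Testing with $f_0=\chi(z)1_B(y)\overline w$ shows that it is negligible over $B$, and hence over $B'$.

This applies first to the responses to sources over $B$. Therefore $S(F,F')$ and $S(F',F)$ are negligible when $F$ lies over $B$ and $F'$ over $B'$. The same observation now applies to the responses to $F'$, which proves (a).

(b) For each $z_0$, use (3.2) along chains of $O(\log L)$ balls in $\Phi(\{|z-z_0|<cr\}\times B'')$. The resulting exponent is at least $L^{-C}$. Caccioppoli's inequality controls the gradient. ∎

A chart is *pointed* if $0\in X_m$ and there is an open ball $B^*$ of radius $s/4$, disjoint from $X_m$, with $0\in\partial B^*$, whose concentric half $\frac12B^*$ is a window.

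Suppose that a window of radius $r$, with $1/r$ tame, lies within distance $Cr$ of $X_m$, and that a sufficiently large fixed dilate of it lies in $Y$. Inflate it until it touches $X_m$, move the origin to a contact point, and restrict $Y$. By Lemma 3.3 this gives a pointed chart with $s$ comparable to $r$. We call this *pointing*. By the same lemma, $s$ may afterwards be decreased by any moderate factor.

### 3.4. Stability

In a pointed chart, call a stratum or body *near* if its distance from $0$, divided by $s$, is infinitesimal. After passing to a subsequence, all the others are at distance at least $sL^{-k}$ for some $k$.

**Proposition 3.4 (Elongated bodies).** *Suppose that a pointed chart of dimension $m\ge2$ has a near body of diameter at least $sL^{-k}$ for some $k$. Then there is a pointed chart of dimension $m-1$ in which the last $s_i$ is comparable to $s$.*

**Proposition 3.5 (Small bodies).** *Suppose that, in a pointed chart of dimension $m\ge2$, the diameters of all near bodies are infinitesimal relative to $s$. Then translating and restricting the chart gives a pointed chart with strictly fewer near strata.*

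**Proposition 3.6 (Layers).** *There is no pointed chart of dimension one with $s_{n-1}\le Cs$.*

*Proof of Theorem 2.4.* Start with a small ball of fixed radius in $O$. Move its center along a path of bounded length in $K_1$ until the ball first touches $X$. By (3.2) and the argument of Lemma 3.3(a), we obtain a pointed chart of dimension $n$ in which $\Phi$ is a translation.

In dimension $m\ge2$, one of Propositions 3.4 and 3.5 applies along a subsequence. The latter can apply only a bounded number of times in succession. After finitely many steps, Proposition 3.4 therefore produces a chart of dimension one. This contradicts Proposition 3.6. ∎

## 4. Proofs of Propositions 3.1, 3.4, 3.5 and 3.6

### 4.1. The Carleman estimate

The *rank* of an arrangement is the dimension of the span of its normals. We prove Proposition 3.1 together with the following Liouville theorem.

**Lemma 4.1.** *Let $\gamma\in\mathcal P(N,d)$ on $\mathbb R^m$ satisfy $\lambda^{-1}\le\gamma\le\lambda$, with hyperplanes $H_1,\dots,H_q$, $q\ge1$. Let $E\in\mathbb C$, $b\in\mathbb R^m$ and $a>0$. If*
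$$\operatorname{div}(\gamma\nabla u)+E\gamma u=0,\qquad|u(x)|\le C\exp\Big(b\cdot x-a\sum_id_i(x)\Big)\quad\text{in }\mathbb R^m,$$
*then $u=0$.*

We first derive the proposition from the lemma. This derivation uses the lemma only for the arrangements obtained by magnifying the given ones by the factor $\tau$ about points of $D$ and passing to a limit. We then prove the lemma by induction on the rank, using the proposition only where all such limits have smaller rank. The sequences in this subsection are unrelated to that of Section 3.1.

*Proof of Proposition 3.1, given Lemma 4.1.* By compactness, choose $a_0,\epsilon>0$ so that pseudoconvexity persists when $\psi''$ is replaced by $\psi''-2\epsilon I$, the gradient is changed by at most $Na_0$, and $E_0$ is changed by at most $a_0$.

Suppose that (3.1) fails for every $C$. Using Caccioppoli's inequality, we find a sequence with $\tau\to\infty$ such that
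$$\sup_x\tau^{m/2}\|e^\Psi v\|_{L^2(B_{1/\tau}(x))}=1, \tag{4.1}$$
while $\|e^\Psi f\|+\|e^\Psi f_0\|$ is smaller than every power of $1/\tau$. Let the supremum be attained at $x_0$, and put $\delta=\min_id_i(x_0)$. We may assume that $x_0$, $E/\tau^2$ and the normals converge.

*Case 1: $\tau\delta$ is bounded.* Consider $e^{\Psi(x_0)}v(x_0+x/\tau)$. The rescaled hyperplanes converge or escape to infinity, and at least one converges. The rescaled conductivities converge almost everywhere to a member of $\mathcal P(N,d)$, since bounded polynomials of bounded degree on a ball form a compact set.

By (4.1), Caccioppoli's inequality and Rellich's theorem, the rescaled functions converge along a subsequence to a nonzero entire solution. The term $\tau\psi$ and the escaping hyperplanes contribute a linear function to the limiting weight. Each remaining hyperplane contributes $a\varrho(d_i)$, up to a constant. Since $\varrho'\ge1/2$, this contradicts Lemma 4.1.

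*Case 2: $\tau\delta\to\infty$.* Let $t$ be the coordinate normal to the nearest hyperplane, with $t(x_0)=0$. Let $\ell$ be the affine function tangent at $x_0$ to the convex function $a\sum\varrho(\tau d_i)$. Put
$$\varphi=\tau\psi+\ell-\epsilon\tau|x-x_0|^2+\tfrac12\sigma t^2,\qquad\sigma=A\delta^{-2},$$
where $A$ is a large constant. Write $P_\varphi=e^\varphi(-\Delta-E)e^{-\varphi}=P'+iP''$ with $P',P''$ symmetric. Integration by parts gives
$$\|P_\varphi V\|^2=\|P'V\|^2+\|P''V\|^2+\int4\varphi''(\nabla V,\nabla\overline V)+\big(4\varphi''(\nabla\varphi,\nabla\varphi)-\Delta^2\varphi\big)|V|^2.$$

Let $V$ be supported in a small fixed ball about $x_0$ and in $|t|<\delta/2$. There $\sigma|t|=o(\tau)$. As in [H, Chapter VIII], multiply the first two terms by $C_1/\tau\le1$, freeze the coefficients, and use Plancherel's theorem and pseudoconvexity. For large $C_1$, these terms and the part of the integral coming from $\tau(\psi''-2\epsilon I)$ are at least $c\tau^3\|V\|^2$. The remaining part is
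$$4\sigma\int|V_t|^2+\varphi_t^2|V|^2\ \ge\ 4\sigma\int\varphi_{tt}|V|^2\ \ge\ 4\sigma(\sigma-C\tau)\|V\|^2.$$
Together with the energy inequality, this gives
$$\sigma\big(\|V\|+\tau^{-1}\|\nabla V\|\big)\le C\|P_\varphi V\|, \tag{4.2}$$
with $C$ independent of $A$.

Apply (4.2) to $V=e^\varphi\chi\omega\sqrt\gamma\,v$, where
$$\omega=\exp\big(-(1+|x-x_0|^2/R^2)^{1/2}\big),\qquad R=\tau\delta^2.$$
The cutoff $\chi$ restricts to the small ball, to the cell of $x_0$, and to $|d_i-d_i(x_0)|<d_i(x_0)/2$ for all $i$. It equals one when the ball and these widths are halved.

By Markov's inequality, $|\Delta\sqrt\gamma|\le C\delta^{-2}$ on $\operatorname{supp}\chi$. This potential and the derivatives of $\omega$ contribute at most $C\delta^{-2}(\|V\|+\tau^{-1}\|\nabla V\|)$, which is absorbed for large $A$. The sources contribute less than every power of $1/\tau$. To handle $\operatorname{div}f$, first mollify $V$ at a scale $\tau^{-k}$ with $k$ large. The principal part of $P_\varphi$ commutes with mollification, so the resulting error is $O(\tau^{C-k})$.

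Since $\varrho''(t)=\frac14(1+t)^{-3/2}$, we have $\varphi-\Psi\le A-c\sqrt{\tau\delta}$ on $\operatorname{supp}\nabla\chi$. Sum (4.1) and Caccioppoli's inequality over balls of radius $1/\tau$ with the weight $\omega$, noting that $\tau R=(\tau\delta)^2$. Keeping only $B_{1/\tau}(x_0)$ on the left of (4.2), we obtain
$$1\le C(\tau\delta)^Ce^{-c\sqrt{\tau\delta}}+o(1),$$
a contradiction. ∎

*Proof of Lemma 4.1.* Let the rank be $j$, and assume the lemma for all smaller positive ranks. Write $x=(z,y)$, where $y\in\mathbb R^j$ and $z\in\mathbb R^l$ runs over the directions parallel to all the hyperplanes. A polynomial bounded on a line is constant on it, so $\gamma=\gamma(y)$. With new $a>0$ and $b$,
$$|u|\le Ce^{b_0\cdot z+b\cdot y-a|y|}.$$
Choose $r_0$ so that all vertices of the arrangement in $\mathbb R^j$ lie in $|y|<r_0/16$. It suffices to prove that $u=0$ over the annulus $D_0=\{r_0/2<|y|<r_0\}$. Indeed, vanishing then spreads from cell to cell by uniqueness in the Cauchy problem.

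*Step 1: localization in frequency.* Convolve $e^{-b_0\cdot z}u$ in $z$ with a Schwartz function whose Fourier transform has compact support. Split the result into $O(\delta^{-l})$ pieces with frequencies in balls of radius $\delta$, using kernels with bounded $L^1$ norms. Each piece $U$ satisfies $|U|\le Ce^{b\cdot y-a|y|}$ and, for every weight $\omega(y)$,
$$\sup_z\big\|\omega\big(\operatorname{div}_y(\gamma\nabla_yU)+E'\gamma U\big)\big\|\le C\delta\sup_z\|\omega U\|. \tag{4.3}$$
Here $E'=E+(b_0+i\xi)^2$, where $\xi$ is the center of the frequency ball. If $l=0$, take $U=u$.

It is enough to show that $\sup_z\|U\|_{L^2(D_0)}\le\delta^{l+1}$ for all pieces when $\delta$ is small. Suppose that this fails along a sequence with $\delta\to0$ and $E'\to E_0$. Put $\mu=|\operatorname{Im}\sqrt{E_0}|$.

*Step 2: the decay rates.* For $y\ne0$ define
$$h(y)=\lim_{\epsilon\downarrow0}\ \sup\ r^{-1}\log\sup_z\|U(z,\cdot)\|_{L^2(B_1(ry'))}.$$
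The first supremum is over the members of the sequence with $\delta<\epsilon$, over $1/\epsilon<r<\delta^{-\epsilon}$, and over $|y'-y|<\epsilon$. The function $h$ is upper semicontinuous and positively homogeneous of degree one, and $h(y)\le b\cdot y-a|y|$. Thus
$$\mathcal C=\{\beta\in\mathbb R^j:\ h(y)\le\beta\cdot y\text{ for all }y\ne0\}$$
is closed and convex, with nonempty interior. We claim that
$$\partial\mathcal C\subset\{|\beta|=\mu\}. \tag{4.4}$$

Suppose that $\partial\mathcal C\ne\emptyset$. Take $b'$ in the interior of $\mathcal C$, and put $a'=\operatorname{dist}(b',\partial\mathcal C)$ and $\psi=a'|y|-b'\cdot y$. Then $h+\psi\le0$, with equality at some unit vector $y_0$.

If $\psi$ were pseudoconvex for $E_0$ at $y_0$, so would be $\psi-\epsilon|y-y_0|^2$ on a small ball about $y_0$, for small $\epsilon$. Apply (3.1) there to a cutoff of $U(z,ry)$, with $\tau=r$ and with the parameter $a$ of Proposition 3.1 small. This is allowed, because hyperplanes at bounded distance from a point tending to infinity have rank less than $j$. The error (4.3) is absorbed after taking the supremum in $z$. We obtain $h(y_0)+\psi(y_0)<0$, a contradiction.

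So $\psi$ is not pseudoconvex at $y_0$. Its Hessian there is $a'$ times the projection onto $y_0^\perp$. Hence $(\eta+i\nabla\psi)^2=E_0$ for some $\eta$ such that both $\eta$ and $\nabla\psi$ are parallel to $y_0$. This forces $|b'-a'y_0|=\mu$. Letting $b'$ approach any boundary point proves (4.4).

*Step 3: conclusion.* Let $R$ be comparable to $|\log\delta|^2$. By (4.4) and convexity, one of three cases occurs.

Suppose that $\mu>0$ and $\mathcal C$ is the ball of radius $\mu$ about $0$. Then $U=O(e^{-cR})$ in $L^2$ on $R/4<|y|<2R$. Since $E_0\notin[0,\infty)$, the energy identity with a cutoff, together with (4.3), gives the bound $Ce^{-cR}$ on $D_0$.

Suppose that $j=1$ and $\mathcal C$ is unbounded. Then $h=-\infty$ on a half-line. Gronwall's inequality for $(U,\gamma U')$ gives the bound $e^{-R}$ on $D_0$.

Suppose that $j\ge2$ and $\mathcal C=\mathbb R^j$. Then $h\equiv-\infty$. The annular norms $\mathcal N(r)$, with suprema taken in $z$, are bounded for $r_0/4\le r\le R$. Also $\mathcal N(R)\le e^{-P}$, where $P/R\to\infty$ and we may take $P\le R^2$. Apply (3.3) with $\beta=1/4$, choosing $R/r_0$ to be a power of $M/2$. The annuli contain no vertices and $\tau/r\to\infty$ at each radius $r$, so only smaller ranks occur. The error (4.3) is again absorbed. We obtain the bound $\exp(-cR^{3/4})$ on $D_0$.

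Each bound is $o(\delta^{l+1})$, a contradiction. ∎

### 4.2. Elongated bodies

**Lemma 4.2.** *Let $\mathcal A$ be an arrangement of at most $N$ hyperplanes in $\mathbb R^m$, $m\ge2$, and let $e$ be a unit vector. There are orthonormal coordinates $(\zeta,y)\in\mathbb R\times\mathbb R^{m-1}$ with $|\zeta(e)|\le1/100$, and a set $\mathcal Z\subset\mathbb R$ of at most $C$ points, with the following properties, where $C=C(m,N)$.*

1. *Every hyperplane of $\mathcal A$ is transversal to the slices $\zeta=\text{const}$. Every line which is an intersection of such hyperplanes is a graph over the $\zeta$-axis with slope at most $C$.*
2. *If $\operatorname{dist}(\zeta_0,\mathcal Z)\ge\sigma>0$, there is a map $V:\mathbb R^{m-1}\to\mathbb R^{m-1}$ with $|V|\le C$ and $\operatorname{Lip}V\le C/\sigma$, affine on the cells of an arrangement of at most $C$ hyperplanes, such that $(1,V(y))$ is tangent to every hyperplane of $\mathcal A$ through $(\zeta_0,y)$.*

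*Proof.* Choose the last coordinate direction within $1/100$ of $e$ and at an angle at least $c$ with every hyperplane. The hyperplanes become graphs of affine functions $h_i(\zeta,y')$ with bounded slopes. The zero sets of the nonconstant differences $h_i-h_j$ form an arrangement in $\mathbb R^{m-1}$. If $m=2$, let $\mathcal Z$ be this set of points. Otherwise apply induction to it, obtaining the other coordinates, $\mathcal Z$, and a map $V'$. Property 1 follows by projection.

On the $i$th graph in the slice $\zeta=\zeta_0$, the last component of $V$ must be
$$v_i(y')=\partial_\zeta h_i+\nabla_{y'}h_i\cdot V'(y').$$
Put $\ell=h_i-h_j$. We claim that $|v_i-v_j|\le C|\ell(\zeta_0,y')|/\sigma$. This is trivial if $\ell$ is constant, and for $m=2$ it follows from the definition of $\mathcal Z$. For $m\ge3$, the function $v_i-v_j$ vanishes on the hyperplane $\ell(\zeta_0,\cdot)=0$ and has Lipschitz constant $C|\nabla_{y'}\ell|/\sigma$. This proves the claim.

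The $v_i$ therefore define a bounded $C/\sigma$-Lipschitz function on the union of the graphs. Extend it by McShane's infimum formula for the $\ell^\infty$ norm, and truncate by constants. The extension is piecewise affine with bounded complexity, because its epigraph is a projection of a union of polyhedra of bounded complexity. ∎

*Proof of Proposition 3.4.* Let $Q$ be the given near body, and put $\sigma=sL^{-k-1}$. Let $B=B_\sigma(\sigma e)\subset B^*$ be the ball of radius $\sigma$ tangent at $0$. By Lemma 3.3, $\frac12B$ is a window. Apply Lemma 4.2, and add to $\mathcal Z$ the $\zeta$-coordinates of all vertices of $\mathcal A$.

By property 1, the $\zeta$-extent of $Q$ is at least $c\operatorname{diam}Q$. After possibly reversing $\zeta$, convexity shows that every slice with $\zeta_0\in[\sigma/8,\sigma/4]$ meets $Q$ within distance $C\sigma$ of $0$. Each such slice meets $\frac12B$ in a ball of radius at least $\sigma/3$. Choose $\zeta_0$ in this interval at distance at least $c\sigma$ from $\mathcal Z$, and put
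$$\Xi(\zeta,y)=(\zeta_0+\zeta,\ y+\zeta V(y)),\qquad|\zeta|<c'\sigma.$$
For small $c'$, this map is bi-Lipschitz. For each $\zeta$, it carries the trace of each hyperplane at level $\zeta_0$ onto its trace at level $\zeta_0+\zeta$, preserving the two sides.

The new chart is $(z,\zeta,y)\mapsto\Phi(z,\Xi(\zeta,y))$ on $\frac12Z\times\{|\zeta|<c'\sigma/2\}\times B_{C'\sigma}$, with $C'$ large and with $\zeta$ as the last $z$-variable. Its arrangement consists of the traces of $\mathcal A$ and the hyperplanes for $V$. Conditions 1 and 2 of Definition 3.2 are immediate.

For condition 3, take the convex hull of an inscribed ball of a body and a vertex beyond the slice. Since all vertices are at distance at least $c\sigma$ from the slice, a nonempty section has inradius at least $c\sigma$ times that of the body.

For condition 4, slowness in the old variables is inherited, because $\Xi$ is independent of $z$. For $\zeta$ we use the parameter trick (compare [An]). Choose a cutoff $\chi$, equal to one on the new domain and supported in its double, with $|\nabla\chi|\le C/\sigma$. For small real $\alpha$, the map
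$$\Theta_\alpha(z,\zeta,y)=(z,\zeta+\alpha\sigma\chi,y)$$
extends by the identity to a bi-Lipschitz map of $\Omega_0$.

By $(*)$, the pullbacks under $\Theta_\alpha$ of the forms with coefficients $\gamma_1,\gamma_2,g$ extend holomorphically to a fixed disc $|\alpha|<c$. The first two remain coercive. Hence the pulled-back response operators $H^{-1}\to H_0^1$ are bounded and holomorphic in $\alpha$. For $\alpha$ near $0$, a source in the new domain is simply translated by $\alpha\sigma$, and so is its response there. Leibniz's rule and Cauchy's estimates at $\alpha=0$ now give slowness in $\zeta$.

Finally, for small $c'$ there is a ball of radius $\sigma/4$ whose product with the $\zeta$-interval is mapped by $\Xi$ into $\frac12B$. It is a window of the new chart, within distance $C\sigma$ of a body. Pointing completes the proof. ∎

### 4.3. Small bodies

**Lemma 4.3.** *There is $C_0=C_0(m,N,d,\lambda)$ with the following property for $m\ge2$ and all large $T$. Let $\gamma\in\mathcal P(N,d)$ on $B_{s'}\subset\mathbb R^m$ satisfy $\lambda^{-1}\le\gamma\le\lambda$, with all hyperplanes passing within distance $\rho$ of $0$. Then, for some $\tau\in[T,2T]$,*
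$$\||y|^\tau\nabla v\|+\||y|^{\tau-1}v\|\le T^{C_0}\big(\||y|^\tau f\|+\||y|^{\tau+1}f_0\|\big)$$
*whenever $\operatorname{div}(\gamma\nabla v)=\operatorname{div}f+f_0$ and $v,f,f_0$ are supported in $\rho T^{C_0}\le|y|\le s'T^{-C_0}$.*

*Proof.* First let the coefficient $\gamma_0$ be measurable and homogeneous of degree zero. With $t=\log|y|$ and $v=|y|^{1-m/2}\phi$, the operator becomes $\partial_t^2-\mathcal S$, where $\mathcal S\ge0$ is self-adjoint on $L^2(S^{m-1},\gamma_0)$. Let its eigenvalues be $\mu_i^2$.

By the min-max principle, at most $CT^{m-1}$ of the $\mu_i$ are below $3T$. Choose $\tau\in[T,2T]$ at distance at least $cT^{2-m}$ from all of them. Then
$$|(i\eta-\tau)^2-\mu_i^2|\ge cT^{-m}(1+\eta^2+\mu_i^2),\qquad\eta\in\mathbb R.$$
Plancherel's theorem gives the estimate for $\gamma_0$ with a constant $T^{C_1}$.

Now let $\gamma_0$ be the homogeneous function which agrees with $\gamma$ on $|y|=s'T^{-C_0}$, and put $\delta=T^{-C_0/2}$. Call a direction bad if its angle with one of the hyperplanes is less than $\delta$. Along any other ray, $\gamma$ is a single bounded polynomial for $C\rho/\delta<|y|<s'$. On these rays, $|\gamma-\gamma_0|\le C\delta$ on the support of $v$.

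The bad directions occupy a fraction at most $C\delta T$ of each ball $B_{|y|/T}(y)$, and the weight is comparable to a constant on such a ball. On each ball, subtract from $v$ the solution with the same sources and zero boundary values, and apply Meyers' estimate to the difference. Summing gives
$$\||y|^\tau(\gamma-\gamma_0)\nabla v\|\le C(\delta T)^c\||y|^\tau\nabla v\|+C\||y|^\tau f\|+C\||y|^{\tau+1}f_0\|.$$
For large $C_0$, the first term is absorbed in the estimate for $\gamma_0$. ∎

*Proof of Proposition 3.5.* Let $p$ be a vertex of a near body, and let $\rho$ be the largest distance from $p$ to a near stratum. Then $\rho/s$ is infinitesimal and all near bodies lie in $\overline B_\rho(p)$. In particular $1/\rho$ is tame. For some $s'=sL^{-k}$, the ball $B_{s'}(p)$ meets only near strata.

We show that a ball of radius $\rho$ at distance $C\rho$ from $p$ is a window. Pointing then gives a chart with $s$ comparable to $\rho$. Its near strata were near before. However, $p$ and a stratum at distance $\rho$ from $p$ cannot both remain near, which proves the proposition.

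By Lemma 3.3(a), it suffices to consider a slow response $w$ which is negligible over $\frac12B^*$. Let $\gamma$ be the conductivity in its equation. By Lemma 3.3(b) and a bounded chain of balls around $p$, the function $w$ is negligible in $H^1$ over every annulus on which $|y-p|$ is comparable to $s'L^{-j}$, for fixed $j\ge1$. This uses $m\ge2$.

*Step 1: a flat cross-section.* Fix $z_0$, and let $\Gamma$ be the $m$-plane through $x_0=\Phi(z_0,p)$ orthogonal to the columns of $\partial_z\Phi(z_0,p)$. By $(*)$, for $|y-p|\le cs$ the surface $\Phi(\cdot,y)$ meets $\Gamma$ at a unique $z=z(y)$ near $z_0$. The function $z(y)$ is Lipschitz, and $y\mapsto y'=\Phi(z(y),y)-x_0$ is bi-Lipschitz.

Use the coordinates $(\zeta,y')$, where $z_i=z_i(y)+s_i\zeta_i$. At $\zeta=0$, the $y'y'$ block of the conductivity matrix is a constant multiple of $\gamma|_\Gamma\,(I+O(|y'|/s))$. The function $\gamma|_\Gamma$ satisfies the hypothesis of Lemma 4.3 with $C\rho$ and $cs'$. We drop the prime on $y'$.

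*Step 2: Taylor coefficients.* Let $w_\alpha(y)$ be the Taylor coefficients of $w$ at $\zeta=0$. By (3.4), we may choose $k$ so that
$$\|w_\alpha\|_{H^1}\le\exp(L^k)(L+|\alpha|)^{k|\alpha|},\qquad1/\rho\le\exp(L^{k-1}).$$
For a large integer $j$ and a large constant $A$, put
$$T=L^j,\qquad J=\lceil TL^k\rceil,\qquad\kappa=T^{-A},\qquad r_1=s'T^{-3A}.$$
For a family $v=(v_\alpha)$, write $[v]=\sum_{|\alpha|\le J}\kappa^{|\alpha|}\|v_\alpha\|$.

Taking Taylor coefficients in the equation gives $\operatorname{div}(\gamma|_\Gamma\nabla w_\alpha)=\operatorname{div}f_\alpha+f_{0,\alpha}$. For every weight $\omega\ge0$ supported in $C\rho<|y|<2r_1$,
$$[\omega f]+[\omega|y|f_0]\le T^{-A/2}\big([\omega\nabla w]+[\omega w/|y|]\big)+e^{-J/2}\sup\omega. \tag{4.5}$$
Indeed, by $(*)$ the nonconstant Taylor coefficients of the matrix contribute a factor $O(\kappa)$, and its error at $\zeta=0$ contributes $O(r_1/s)$. Each $z$-derivative contributes a factor $O(Jr_1/(\kappa s))$. The coefficients of orders $J+1$ and $J+2$ give the last term, since $\kappa(L+J+2)^k\le1/e$.

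For large $A$, the first term on the right of (4.5) can be absorbed both in Lemma 4.3 and in the proof of (3.3) with $P\le T$. We apply these estimates to each $w_\alpha$ and sum. Let $\mathcal N(r)=[\nabla w]+[w/|y|]$ over $r/2<|y|<r$. Dividing $w$ by a tame factor independent of $j$, we may assume $\mathcal N\le1$.

*Step 3: propagation.* The quantity $\mathcal N(2r_1)$ is negligible, by the statement following (3.4). Apply Lemma 4.3 with a cutoff equal to one for $\rho_1\le|y|\le r_1$, where $\rho_1=C\rho T^{C_0}$. For $4\rho_1\le R\le r_1$ this gives
$$\mathcal N(R)\le T^C\Big(2^{-T}+(C/\rho)^{2T}\big(\mathcal N(2r_1)+e^{-J/2}\big)\Big)\le e^{-T/2}.$$

Now use (3.3) with $\beta=1/(2C_0)$, starting from $R$ comparable to $\rho_1$. The additive error in (4.5) is harmless, because $J/T\to\infty$. We get $\mathcal N(r)\le\exp(-c\sqrt T)$ for $C_1\rho\le r\le C_2\rho$, with $C_1$ large and any fixed $C_2$.

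These bounds are uniform in $z_0$. For fixed $y$ in this range, $z_0\mapsto z(y)$ is $C^1$-close to the identity. Integrating in $z_0$, and recalling that $j$ is arbitrary, shows that $w$ is negligible over a wide annulus at scale $\rho$. Caccioppoli's inequality and Lemma 3.3(a) give the required window. ∎

### 4.4. Layers

*Proof of Proposition 3.6.* Rescale so that $s=1$, which changes all estimates by tame factors. Write $t$ for $y$, oriented so that $B^*=(-1/2,0)$. Then $0$ is the left endpoint of a body.

Let $\kappa>0$ be a small constant, and put $x_i=z_i/(\kappa s_i)$. By $(*)$ and condition 1 of Definition 3.2, on the complex polydisc $|x_i|\le1$ and for $|t|\le\kappa$ we have
$$\mathsf M=\mathsf M_0+O(\kappa),\qquad A_j=\gamma_j(t)\big(\mathsf M_0+O(\kappa)\big).$$
Here $\mathsf M_0$ is a constant positive matrix and $\gamma_j(t)=\gamma_j(\Phi(0,t))$. The constants in $O(\kappa)$ are independent of $\kappa$.

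Let $0=t_0<\dots<t_q=\kappa$ consist of the endpoints and the points of $\mathcal A$ in $(0,\kappa)$. On each interval, the matrices extend holomorphically in $t$ to a neighborhood of its closure whose width is comparable to its length.

*Step 1: a holomorphic response function.* Choose a real linear function $\ell(z_{n-1},t)$ such that
$$\mathsf M_0\nabla\ell\cdot e_t=0,\qquad\mathsf M_0\nabla\ell\cdot\nabla\ell=\mathsf M_0e_t\cdot e_t=:m_0.$$
Let $T$ be a large power of $L$, let $\xi_0=2T/\kappa^2$, and let $x^0$ be real with $|x_i^0|\le1/8$. We look for approximate solutions
$$u_j=e^{\Theta_j}p_j(x,t),\qquad\Theta_j=(-1)^ji\xi\ell-T(x-x^0)^2.$$

Let $\mathcal B$ be the space of polynomials in $x$ of degree at most $T$, with the Hardy norm of the unit polydisc. Let $\Pi$ be the orthogonal projection onto it. With $\mathcal D_j=e^{-\Theta_j}\nabla e^{\Theta_j}$, we require $\Pi\mathcal D_j\cdot\Pi A_j\Pi\mathcal D_jp_j=0$. After division by $m_0$, this is an ordinary differential equation in $\mathcal B$:
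$$(\mathsf ap'+\xi\mathsf bp)'+\xi\tilde{\mathsf b}p'-\xi^2\mathsf cp=0. \tag{4.6}$$

The $z$-derivatives and the Gaussian contribute operators of norm $O(T/\kappa)$. Hence, for all complex $\xi$ with $|\xi|\ge\xi_0/2$, the coefficients are holomorphic in $\xi$ and
$$\mathsf a,\mathsf c=\gamma_j(t)I+O(\kappa),\qquad\mathsf b,\tilde{\mathsf b}=O(\kappa).$$
In the sector $|\arg\xi|\le\pi/4$, the form associated with (4.6), divided by $\xi$, is coercive for the norm $(\int|\xi|^{-1}|p'|^2+|\xi||p|^2)^{1/2}$.

Let $p_j$ be the solution with $p_j(0)=1$ and $p_j(\kappa)=0$. The energy estimate with an exponential weight gives
$$|p_j(t)|+|\xi|^{-1}|p_j'(t)|\le Ce^{-c|\xi|t}. \tag{4.7}$$
Therefore
$$\mathcal F(\xi)=\frac1\xi\int_0^\kappa\int_{|x_i|\le1/2}e^{-2T|x-x^0|^2}\,g\,\mathsf M\mathcal D_1p_1\cdot\mathcal D_2p_2\,dx\,dt$$
is bounded and holomorphic in the sector for $|\xi|>\xi_0/2$.

*Step 2: low frequencies.* We claim that
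$$|\mathcal F(\xi)|\le e^{-cT}\qquad\text{for }\xi_0\le\xi\le2\xi_0. \tag{4.8}$$
Continue $p_j$ by (4.6) to $t\ge-2/\xi_0$. There $p_j$ and $p_j'/\xi$ remain bounded. Let $\chi=\chi_1(x)\chi_2(t)$ equal one for $|x_i|\le1/4$ and $-1/\xi_0\le t\le\kappa/2$. Let it be supported in $|x_i|<1/2$ and $-2/\xi_0<t<\kappa$, with $\chi_1$ a Gevrey function.

The errors caused by $\Pi$, in the flux and in its divergence, are $e^{\Theta_j}$ times functions of moderate Hardy norm which vanish to order greater than $T$ at $x=0$. They are thus $O(e^{-cT})$ on $|x_i|\le1/2$. The terms containing $\nabla\chi_1$ have the same bound because of the Gaussian. So do the terms containing $\chi_2'$ for $t>0$, by (4.7).

The remaining terms in $-\operatorname{div}A_j\nabla(\chi u_j)$ form a source $F_j$ supported in $-2/\xi_0\le t\le-1/\xi_0$. It is slow, because $T$ and $\xi s_{n-1}$ are moderate. This interval lies in a window by Lemma 3.3, so $S(F_1,F_2)$ is negligible.

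Also $\chi u_j-G_jF_j=O(e^{-cT})$ in $H^1_0(\Omega_0)$, once $T$ is a sufficiently large power of $L$ to absorb the tame scaling factors. Since $g=0$ for $t<0$ on $\operatorname{supp}\chi$, this proves (4.8).

*Step 3: continuation across the scales.* Fix $k$ and $j$. We claim that, if $T$ is a sufficiently large power of $L$, then
$$|\mathcal F(\xi)|\le\exp(-L^j)\qquad\text{for }\xi_0\le\xi\le\xi^*:=\exp(L^k). \tag{4.9}$$

Put $b_i=c_1/t_i$ and $b_0=\infty$, with $c_1$ small. For a large number $T'$ and a large constant $C_1$, put $a_i=\max(\xi_0,C_1T'/t_{i+1})$. Suppose that $a_i<b_i$. We construct a bounded holomorphic function $\mathcal F_i$ on the full annulus $a_i<|\xi|<b_i$ such that
$$|\mathcal F-\mathcal F_i|\le Ce^{-cT'}\qquad\text{on the real interval }(a_i,b_i). \tag{4.10}$$

Use the holomorphic extension of the coefficients from $(t_i,t_{i+1})$. Solve (4.6) along the complex segment $t=t_i+\sigma/\xi$, $0\le\sigma\le T'$, with a prescribed value at $\sigma=0$ and value zero at $\sigma=T'$. In the variable $\sigma$, the equation is a small perturbation of $p''=p$, whatever the argument of $\xi$. Its solution is therefore holomorphic in $\xi$ and decays exponentially in $\sigma$.

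Continue this solution backwards along the real segment $[0,t_i]$, matching $p$ and the flux $\mathsf ap'+\xi\mathsf bp$. Since $|\xi|t_i\le c_1$, the map $p(t_i)\mapsto p(0)$ is $I+O(c_1)$. We can thus normalize $p(0)=1$. Define $\mathcal F_i$ by the same integral as $\mathcal F$, taken along these two segments. For positive $\xi$, we have only moved the Dirichlet condition from $\kappa$ to $t_i+T'/\xi$. So (4.7) and coercivity give (4.10).

We now prove, by downward induction on $i$, a bound $|\mathcal F|\le Ce^{-P_i}$ for
$$\xi_0\le\xi\le\min\big(\xi^*,\max(2\xi_0,b_i/2)\big).$$
By (4.8), it holds for $i=q$ with $P_q=cT$. Assume it for $i+1$. If the range already reaches $\xi^*$, there is nothing to prove.

Otherwise take $T'=P_{i+1}^{c_2}$, with $c_2>0$ small. A chain of $O(\log T')$ discs in the sector extends the estimate up to $8a_i$, with the bound
$$C\exp\big(-P_{i+1}(T')^{-C}\big)\le Ce^{-T'}.$$
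If the required range extends beyond $8a_i$, then (4.10) gives $|\mathcal F_i|\le Ce^{-cT'}$ on $[2a_i,4a_i]$. A bounded chain of discs gives the same type of bound on the circle $|\xi|=3a_i$. Hadamard's three circles theorem then gives the bound $C\exp(-cT'/L^k)$ up to $\min(\xi^*,b_i/2)$. By (4.10), we may take $P_i=cP_{i+1}^{c_2}/L^k$.

The number of steps is bounded, so (4.9) follows. All these estimates are uniform in $x^0$.

*Step 4: the first layer.* Passing to a subsequence, let $(t_*,t_*+h)$ be the first interval $(t_i,t_{i+1})$ whose length has tame inverse. Then $t_*$ is negligible, and the interval lies in the body which starts at $0$. On it,
$$g=\sum_{l=0}^{d'}g_l(x)(t-t_*)^l,$$
where $d'$ and the degrees of the polynomials $g_l$ are bounded. Put
$$\xi_*=\xi_0+L^j/h,\qquad W=\sum_l\xi_*^{-l}\sup_{|x_i|\le1/2}|g_l|.$$

The image of this layer contains a ball whose radius has tame inverse. This ball lies in a body on which $g$ is a polynomial whose $L^1$ norm has tame inverse. Since $\xi_*h$ is moderate, there is $k$, independent of $j$ and of the power defining $T$, such that for large $\nu$
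$$W\ge\exp(-L^k),\qquad(d'+1)\xi_*\le\exp(L^k). \tag{4.11}$$
Choose $j>k$, and then choose $T$ as in Step 3.

Let $\xi\in\{\xi_*,2\xi_*,\dots,(d'+1)\xi_*\}$. Then $\xi t_*$ is negligible and $\xi h\ge L^j$. On the layer, each of $\gamma_1(t),\gamma_2(t)$ differs from its limit at $t_*$ by $O((t-t_*)/h)$. The weighted energy estimate therefore gives, for $p=p_1,p_2$,
$$\int_0^\kappa e^{2c\xi t}\Big(\xi^{-1}\big|(p-e^{-\xi t})'\big|^2+\xi\big|p-e^{-\xi t}\big|^2\Big)dt\le\big(C\kappa+o(1)\big)^2.$$

The norm of $\mathcal B$ controls the supremum on $|x_i|\le1/2$. So the leading part of $\mathsf M\mathcal D_1p_1\cdot\mathcal D_2p_2$ is $2m_0\xi^2e^{-2\xi t}$. By (4.7), the values of $t$ outside the layer contribute $O(e^{-cL^j})$ to $\mathcal F$.

Divide $\mathcal F$ by the mass of the Gaussian, which concentrates at $x^0$, and use (4.9). We obtain
$$\Big|\sum_l\frac{l!}{(2\xi)^l}\,g_l(x^0)\Big|\le\big(C\kappa+o(1)\big)W+e^{-cL^j}.$$
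Invert the Vandermonde matrix given by the $d'+1$ values of $\xi$, and take the supremum over $|x_i^0|\le1/8$. By the equivalence of norms on polynomials of bounded degree,
$$W\le\big(C\kappa+o(1)\big)W+Ce^{-cL^j},$$
where the constant multiplying $\kappa$ is independent of $\kappa$. For small $\kappa$, this contradicts (4.11). ∎
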